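\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nth}{\overline{n}_{\rm th}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Maximal Spin Decoherence in Superconducting Atom Chips of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within magnetoquasistatic linear response, we determine the largest spin-flip rate that a patterned chip can induce in a nearby atom. The conductors may have any shape and may be inhomogeneous, anisotropic or nonlocal. They enter the result only through their height $h$, their distance $z$ from the atom and their loss angle. For a chip made of one superconductor, the known scaling law for a thick slab becomes a rigorous upper bound for every pattern once $\lambda_L^3$ is replaced by $\lambda_L^2(\lambda_L+h/2)$, where $\lambda_L$ is the London length. With increasing $h$ the maximal rate crosses over from $\lambda_L^3/z^4$ to $\lambda_L^2/z^3$. We construct structures that attain the maximum.
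\end{abstract}

\maketitle

Atom chips hold cold atoms within micrometers of microfabricated conductors, where tight and versatile magnetic traps can be formed \cite{folman}. The same conductors carry thermal currents. The magnetic near field of these currents flips the atomic spin and ejects the atom from the trap \cite{henkel,jones,rekdal04}.

Rekdal, Skagerstam, Hohenester and Eiguren \cite{rekdal06} showed that superconductors suppress this loss very strongly. At a distance $z$ from a flat thick slab they obtained the slab-induced rate
\begin{equation}\label{slab}
\Gamma_{\rm slab}\approx\Gamma_0(\nth+1)\,\frac{27}{32}\,
\frac{\lambda_L^3}{k^3\delta^2z^4},
\end{equation}
valid for $\lambda_L\ll\delta$ and $\lambda_L\ll z\ll1/k$. Here $\Gamma_0$ is the free-space rate, $\nth$ the thermal photon number at the transition frequency $\omega=ck$, $\lambda_L$ the London length and $\delta$ the skin depth of the normal electrons. Slabs with a complex conductivity had also been treated in Ref.~\cite{sidles}. The planar theory has since been extended to BCS and Eliashberg conductivities \cite{hohenester}, multilayers \cite{fermani}, vortices \cite{nogues} and the full nonlocal BCS response \cite{mallubhotla}. A chip, however, consists of wires, loops and films, and their shape matters. Already for a uniform film the lifetime has a minimum as a function of skin depth or thickness \cite{scheel,skagerstam}. Other geometries have been calculated one at a time \cite{rekdal04,shapes}.

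Shape-independent limits are known in nanophotonics. Those based on passivity \cite{miller,shim} are proportional, at a single frequency, to $|\chi|^2/\im\chi$, with $\chi$ the electric susceptibility. They diverge as a superconductor becomes lossless. Limits that also impose the balance of reactive power \cite{gustafsson,chao} are much tighter, and those of Ref.~\cite{chao} generally come within an order of magnitude of optimized designs. These are full-wave results, which must allow for resonators, and they do not describe the suppression of noise by a low-loss inductive chip.

In this Letter we use the same complex power balance to solve the worst-case problem for such a chip exactly. We find (1) an upper bound on the spin-flip rate for any pattern of conductors on a planar substrate, (2) structures that attain it, and (3) a scaling law that contains \eq{slab} as its flat limit and holds, as an inequality, for all shapes and all ratios of $\lambda_L$, $\delta$ and $z$. To our knowledge these results are new.

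Let the atom be located at ${\bf r}_A=(0,0,z)$, with transition moment ${\bf m}=g_S\mu_B\langle f|\hat{\bf S}|i\rangle$. The chip is nonmagnetic and in thermal equilibrium. The Green-tensor formula of Refs.~\cite{henkel,rekdal04} gives its contribution to the rate as
\begin{equation}\label{rate}
\Gamma=\frac{2\mu_0}{\hbar}(\nth+1)\,
\im[{\bf m}^*\!\cdot{\bf H}_J({\bf r}_A)],
\end{equation}
where ${\bf H}_J$ is the field of the currents ${\bf J}$ induced by a classical dipole ${\bf m}e^{-i\omega t}$. Spin-flip wavelengths are hundreds of meters, so we neglect displacement currents. Then $\nabla\cdot{\bf J}=0$, and the vector potential is $\mu_0{\bf A}=\mu_0({\bf A}_d+{\bf A}_J)$ with
\begin{equation}
{\bf A}_d=\nabla\frac{1}{4\pi|{\bf r}-{\bf r}_A|}\times{\bf m},\quad
{\bf A}_J=\int\!\frac{{\bf J}({\bf r}')\,d^3r'}{4\pi|{\bf r}-{\bf r}'|}.
\end{equation}

We write the material law as ${\bf E}=-i\omega\mu_0\Lambda{\bf J}$. In the two-fluid model $\Lambda$ is a number,
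\begin{equation}\label{twofluid}
\frac1\Lambda=\frac1{\lambda_L^2}-\frac{2i}{\delta^2},\qquad
\tan(\arg\Lambda)=\frac{2\lambda_L^2}{\delta^2}.
\end{equation}
Any local conductivity $\sigma'+i\sigma''$ with $\sigma',\sigma''\ge0$, such as those of Ref.~\cite{hohenester}, has this form with $\lambda_L^{-2}=\omega\mu_0\sigma''$ and $2\delta^{-2}=\omega\mu_0\sigma'$. More generally, $\Lambda$ may be a position-dependent tensor or an integral operator. Put $\langle{\bf X},{\bf Y}\rangle=\int{\bf X}^*\!\cdot{\bf Y}\,d^3r$. We say that a conductor has \emph{loss angle at most} $\theta$, with $0<\theta\le\pi/2$, if every current distribution in it satisfies
\begin{equation}\label{sector}
\langle{\bf J},\Lambda{\bf J}\rangle\in S_\theta\equiv
\{x+ye^{i\theta}:x,y\ge0\}.
\end{equation}
The sector $S_\theta$ is closed under addition, so for several materials one takes the largest angle. The value $\theta=\pi/2$ covers all resistive and inductive conductors, including normal metals.

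The electric field equals $i\omega\mu_0{\bf A}$ up to a gradient. The induced current is therefore determined by
\begin{equation}\label{weak}
\langle{\bf J}',\Lambda{\bf J}\rangle=-\langle{\bf J}',{\bf A}\rangle
\end{equation}
for all divergence-free currents ${\bf J}'$ of finite energy that the conductors can carry. Set ${\bf J}'={\bf J}$. Since $\langle{\bf J},{\bf A}_J\rangle$ is real and ${\bf m}^*\!\cdot{\bf H}_J({\bf r}_A)=\langle{\bf A}_d,{\bf J}\rangle$, \eq{rate} becomes
\begin{equation}\label{rateK}
\Gamma=\frac{2\mu_0}{\hbar}(\nth+1)\im K,\quad
K\equiv\langle{\bf J},\Lambda{\bf J}\rangle=-\langle{\bf J},{\bf A}\rangle .
\end{equation}

Our chip has two parts, each with its own $\Lambda$ and each with loss angle at most $\theta$. The \emph{pattern} is an arbitrary arrangement of conductors in the layer $-h\le x_3\le0$. The \emph{substrate} fills $x_3<-h$ and is invariant under translations, rotations and reflections of the plane. It may be layered, nonlocal or insulating, and it may be in electrical contact with the pattern.

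We first rewrite $K$. Take Fourier transforms in the plane, with $\int_{\bf Q}\equiv\int d^2Q/(2\pi)^2$ and $\hat{\bf s}=\hat{\bf x}_3\times\hat{\bf Q}$. The kernel $1/4\pi|{\bf r}-{\bf r}'|$ becomes $e^{-Q|x_3-x_3'|}/2Q$. Below the atom, ${\bf A}_d$ is then a gradient, which does not couple to ${\bf J}$, plus $\hat{\bf s}\,a\,e^{Qx_3}$ with
\begin{equation}\label{a}
a({\bf Q})=\tfrac12(\hat{\bf Q}\cdot{\bf m}-im_3)\,e^{-Qz}.
\end{equation}
Let $j$ and $u$ be the $\hat{\bf s}$ components of ${\bf J}$ and ${\bf A}$, and write $u_0=u(0)$, $u_h=u(-h)$. Although the pattern mixes wave vectors and polarizations, Amp\`ere's law $-u''+Q^2u=j$ holds for each ${\bf Q}$. Between chip and atom $u=ae^{Qx_3}+(u_0-a)e^{-Qx_3}$, so that
\begin{equation}\label{top}
u'(0^+)=Q(2a-u_0).
\end{equation}
The other two components of ${\bf J}$ contribute to $\langle{\bf J},{\bf A}\rangle$ only their magnetic self-energy $W_p\ge0$. Thus $K=-W_p-\int_{\bf Q}\int j^*u\,dx_3$. Integrating by parts and using \eq{top}, we obtain
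\begin{align}
U&\equiv\int_{\bf Q}2Q\,a^*u_0\nonumber\\
&=K+W_p+\int_{\bf Q}\Big[Q|u_0|^2+\int_{-\infty}^0{\cal E}\,dx_3\Big],
\label{balance}
\end{align}
where ${\cal E}=|u'|^2+Q^2|u|^2$. In particular $\im K=\im U$.

Next we eliminate the substrate. By symmetry its $\Lambda$ does not couple different ${\bf Q}$, nor the $\hat{\bf s}$ component to the other two. Hence $K=K_{\rm pat}+K_p+\int_{\bf Q}K_s$, where $K_{\rm pat}$ comes from the pattern, $K_s$ from the $\hat{\bf s}$ currents of the substrate and $K_p$ from its remaining currents. Each term lies in $S_\theta$. The $\hat{\bf s}$ currents are horizontal and divergence-free by themselves, so they may be used as ${\bf J}'$ in \eq{weak}. This gives $\Lambda j=-u$ in the substrate, exactly as without a pattern. At its surface we therefore have
\begin{equation}
u'(-h^-)=\kappa\,u_h,\qquad \kappa(Q)=Q\,\frac{1-r_s}{1+r_s},
\end{equation}
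where $r_s(Q)$ is the reflection coefficient of the bare substrate. The same integration by parts yields
\begin{equation}\label{sub}
K_s+\int_{-\infty}^{-h}{\cal E}\,dx_3=\kappa^*|u_h|^2 .
\end{equation}
Because ${\cal E}\ge Q\,(|u|^2)'$, the integral is at least $Q|u_h|^2$. It follows that $\kappa^*-Q\in S_\theta$, i.e.,
\begin{equation}\label{split}
\kappa^*=\alpha+\beta e^{i\theta},\qquad\alpha\ge Q,\quad\beta\ge0 ,
\end{equation}
with $\alpha=\re\kappa+\cot\theta\,\im\kappa$. Now introduce the positive Hermitian form
\begin{align}
B(f,g)={}&Qf^*(0)g(0)+\alpha f^*(-h)g(-h)\nonumber\\
&+\int_{-h}^0(f'^*g'+Q^2f^*g)\,dx_3 .
\end{align}
Equations (\ref{balance}), (\ref{sub}) and (\ref{split}) combine to $U=W+Z$, with
\begin{align}
W&=\int_{\bf Q}B(u,u)\ge0,\nonumber\\
Z&=K_{\rm pat}+K_p+W_p+e^{i\theta}\!\int_{\bf Q}\beta|u_h|^2\in S_\theta .
\label{WZ}
\end{align}

To compare $U$ with $W$, consider the real function
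\begin{equation}\label{v}
v(x_3)=e^{Qx_3}-\varrho\,e^{-Q(x_3+2h)},\quad
\varrho=\frac{\alpha-Q}{\alpha+Q},
\end{equation}
with end values $v_0=v(0)$ and $v_h=v(-h)$. It satisfies $v''=Q^2v$, $v'(-h)=\alpha v_h$ and $v'(0)+Qv_0=2Q$. Consequently $B(v,g)=2Q\,g(0)$ for every $g$, and $U=\int_{\bf Q}B(av,u)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|U|^2\le DW,\quad D=\int_{\bf Q}B(av,av)=\int_{\bf Q}2Q|a|^2v_0 .
\end{equation}
If $W=0$, then $U=0$ and the rate vanishes. Otherwise write $Z=|Z|e^{i\varphi}$ with $0\le\varphi\le\theta$. Then
\[
DW\ge W^2+|Z|^2+2W|Z|\cos\varphi\ge2W|Z|(1+\cos\varphi),
\]
and so
\begin{equation}\label{lens}
\im U=|Z|\sin\varphi\le\frac D2\tan\frac\varphi2\le\frac D2\tan\frac\theta2 .
\end{equation}
This last step is an elementary relative of the Bergman--Milton bounds for composites \cite{bergman}. Inserting \eq{a} into $D$ and integrating over the direction of ${\bf Q}$, we arrive at our main result. For every pattern,
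\begin{equation}\label{main}
\Gamma\le\Gamma_{\max}\equiv\Gamma_*\,F\,\tan\frac\theta2 ,
\end{equation}
where
\begin{align}
\Gamma_*&=\frac{\mu_0}{\hbar}(\nth+1)\,
\frac{|m_1|^2+|m_2|^2+2|m_3|^2}{32\pi z^3},\\
F&=4z^3\!\int_0^\infty\! dQ\,Q^2e^{-2Qz}\big(1-\varrho\,e^{-2Qh}\big).
\label{F}
\end{align}
Since $0\le\varrho<1$, we have $F\le1$. The value $F=1$ is reached for an insulating substrate ($\kappa=Q$) or for $h\to\infty$.

We now show that $\Gamma_{\max}$ is attained whenever $\beta\le\alpha$, that is, whenever $|\arg\kappa|\le\theta/2$. This condition holds for an insulator. It also holds for every homogeneous local slab, since there $\kappa^2=Q^2+1/\Lambda$. Define
\begin{equation}
t=\frac1{1+e^{-i\theta}}=\frac12+\frac i2\tan\frac\theta2,\quad
t^*=1-t=e^{-i\theta}t .
\end{equation}
Take $u=t\,a\,v$ in the layer, and continue it into the substrate and the vacuum by the equations that hold there. This field has $U=tD$, which gives equality in \eq{lens}. The jumps of $u'$ require two current sheets,
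\begin{align}
x_3=0:&\quad ta\,v'(0)-Q(2a-tav_0)=-2Qa\,t^*,\nonumber\\
x_3=-h:&\quad(\kappa-\alpha)\,tav_h=\beta v_ha\,t^* .
\label{sheets}
\end{align}
Both carry the same phase factor $t^*$ for all $Q$. The pattern current is therefore $t^*\sum_nm_n{\bf J}_n$, where ${\bf J}_n$ is the pair of sheets $(-2Q,\beta v_h)\,a_n\hat{\bf s}$ and $a_n$ is \eq{a} for ${\bf m}=\hat{\bf x}_n$. Each ${\bf J}_n$ is divergence-free. It is also real in position space, because $a_n\hat{\bf s}$ turns into its complex conjugate under ${\bf Q}\to-{\bf Q}$.

Such a current is carried by an ideal winding, the usual continuum model of an insulated wire laid densely along the streamlines with all turns in series \cite{peeren}. We use three short-circuited windings. The $n$th admits only multiples of ${\bf J}_n$, and its material law is a single number $\zeta_n=\langle{\bf J}_n,\Lambda{\bf J}_n\rangle$. The phase of $\zeta_n$ is the loss angle of the wire, and its modulus is set by the wire's impedance per unit length. Different $a_n$ are orthogonal under the angular integration, so \eq{weak} reduces to
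\begin{equation}
\zeta_n\,t^*m_n=t\,m_n\int_{\bf Q}|a_n|^2\,(2Qv_0-\beta v_h^2).
\end{equation}
The integrand is nonnegative because $2Qv_0=B(v,v)>\alpha v_h^2\ge\beta v_h^2$. We can thus satisfy these equations by choosing $\zeta_n$ equal to $e^{i\theta}$ times the integral, in accordance with \eq{sector}. The resulting rate is unique, since the difference of two solutions has $a=0$, hence $W+Z=0$, $W=0$ and $u_0=0$. A single structure therefore attains $\Gamma_{\max}$ for all spin orientations.

Let us specialize to a thick slab described by \eq{twofluid}, with $\theta=\arg\Lambda$. The pattern may be made of the same superconductor or of any material whose loss angle is no larger. One checks that \eq{split} is solved by
\begin{equation}
\alpha=\frac{|\kappa|^2+Q^2}{2\re\kappa},\qquad
\beta=\frac1{2|\Lambda|\re\kappa},
\end{equation}
and hence
\begin{equation}
\varrho=\left|\frac{\kappa-Q}{\kappa+Q}\right|^2=|r_s|^2 .
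\end{equation}
We have $d\ln r_s/dQ=-2/\kappa$, $|r_s(0)|=1$ and $|\kappa|\ge1/\lambda_L$, so that $\varrho\ge e^{-4Q\lambda_L}$. Moreover $\tan(\theta/2)\le\frac12\tan\theta=\lambda_L^2/\delta^2$. Equation (\ref{main}) now gives
\begin{equation}\label{closed}
\Gamma\le\Gamma_*\,\frac{\lambda_L^2}{\delta^2}
\left[1-\frac{z^3}{(z+h+2\lambda_L)^3}\right].
\end{equation}
For $\lambda_L\ll z,\delta$ both estimates become equalities, and the right-hand side is then the maximal rate itself, for any $h$.

Reference \cite{rekdal06} treats the $^{87}$Rb transition $|2,2\rangle\to|2,1\rangle$ with $m_1=0$ and $|m_2|=|m_3|=g_S\mu_B/4$. In that case $\Gamma_0=\mu_0(g_S\mu_B)^2k^3/24\pi\hbar$ and $\Gamma_*=\frac9{64}\Gamma_0(\nth+1)/(kz)^3$. The bracket in \eq{closed} is at most $3(h+2\lambda_L)/z$, and therefore
\begin{equation}\label{law}
\Gamma\le\Gamma_0(\nth+1)\,\frac{27}{32}\,
\frac{\lambda_L^2\,(\lambda_L+h/2)}{k^3\delta^2z^4}.
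\end{equation}
At $h=0$ this is \eq{slab}, prefactor included, but now as a strict bound. For $h,\lambda_L\ll z$ and $\lambda_L\ll\delta$, patterning or roughness of height $h$ can raise the rate by the factor $1+h/2\lambda_L$ and by no more. For $h\gg z$, \eq{closed} shows that the factor saturates at $z/6\lambda_L$.

For normal-metal wiring on the same slab we take $\theta=\pi/2$. Then $\alpha=\re\kappa\ge(Q^2+\lambda_L^{-2})^{1/2}$, so $\varrho\ge e^{-2\,{\rm arsinh}(Q\lambda_L)}\ge e^{-2Q\lambda_L}$ and
\begin{equation}\label{metal}
\Gamma\le\Gamma_*\left[1-\frac{z^3}{(z+h+\lambda_L)^3}\right],
\end{equation}
whatever the conductivity and layout of the wires.

\begin{table}[b]
\caption{Lower bounds on the lifetime $1/\Gamma$ in seconds, valid for every pattern and rounded to two digits. They follow from Eqs.~(\ref{closed}) and (\ref{metal}), or from $F=1$, for $^{87}$Rb at $560$~kHz and $4.2$~K.}
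\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Chip & $z=50\,\mu$m & $z=1\,\mu$m\\ \hline
Flat Nb, $h=0$ & $6.4\times10^{10}$ & $1.2\times10^{4}$\\
Nb on Nb, $h=1\,\mu$m & $4.5\times10^{9}$ & $2.5\times10^{3}$\\
Nb, any $h$ & $2.8\times10^{8}$ & $2.2\times10^{3}$\\
Any metal on Nb, $h=1\,\mu$m & $1.8\times10^{3}$ & $9.5\times10^{-4}$\\
Any metal, any $h$ & $1.0\times10^{2}$ & $8.4\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

As an illustration we take the niobium parameters of Ref.~\cite{rekdal06}: $\lambda_L(0)=35$~nm, $T_c=8.31$~K, normal-state conductivity $2\times10^9\,(\Omega{\rm m})^{-1}$ and normal fraction $(T/T_c)^4$. At $4.2$~K and $560$~kHz they give $\lambda_L\approx36$~nm and $\delta\approx59\,\mu$m. Table \ref{tab} lists the resulting lifetimes. At $z=50\,\mu$m the worst niobium chip is about 230 times noisier than \eq{slab} predicts. Even so, no layout of this material brings the lifetime at $z=1\,\mu$m below half an hour.

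The origin of these scalings is simple. The dissipation $\im K$ equals $\tan\theta$ times the kinetic energy $\re K$ of the screening currents. In a thick slab the kinetic energy is only a fraction of order $\lambda_L/z$ of the magnetic energy, which supplies the third power of $\lambda_L$ in \eq{slab}. A pattern can raise this fraction until the kinetic and magnetic inductances are matched, $|Z|=W$. A still larger kinetic inductance only reduces the induced current. Thus the factor $\lambda_L^2/\delta^2$ belongs to the material and survives any patterning, whereas the factor $\lambda_L/z$ belongs to the flat geometry.

Ordinary films can be matched in this way, so the worst case is not peculiar to windings. A film of thickness $d\ll|\Lambda|^{1/2},z$ acts as a sheet with $\Lambda/d=\ell e^{i\theta}$. Place it at $x_3=0$ above a superconducting slab with $\lambda_L\ll h\ll z$. Then $u'(0^-)\approx u_0/h$, and the choice $\ell=h$ gives $u_0\approx2Qh\,a\,t\approx t\,a\,v_0$, which is the extremal value. On an insulator one finds instead $u_0=a/(1+e^{-i\theta}/x)$ with $x=2Q\ell$, and
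\begin{equation}
\Gamma=2\Gamma_*\left\langle\frac{\sin\theta}{x+x^{-1}+2\cos\theta}\right\rangle ,
\end{equation}
where the average has the weight $4z^3Q^2e^{-2Qz}$. For $\ell=z/\sqrt6$ we have $\langle x+x^{-1}\rangle=3\ell/z+z/2\ell=\sqrt6$. Jensen's inequality then yields
\begin{equation}
\frac{\Gamma}{\Gamma_{\max}}\ge\frac{2+2\cos\theta}{\sqrt6+2\cos\theta}.
\end{equation}
This exceeds $0.89$ for a low-loss superconductor and $0.81$ for a normal metal. The lifetime minima of thin films \cite{scheel,skagerstam} are therefore close to the minimum over all shapes. The critical thickness $d\approx\sqrt6\,\lambda_L^2/z$ is $20$~nm for $\lambda_L=90$~nm and $z=1\,\mu$m.

On an insulator, a graded film closes the remaining gap. In polar coordinates $(r,\phi)$, let it have $\ell_\phi=(z^2+r^2)/6z$ for azimuthal currents and $\ell_r=z/6$ for radial ones. Set $z=1$ and $w=1+r^2$. The sheet current ${\bf J}_0=-2Qa\,\hat{\bf s}$, which screens the dipole perfectly, equals $\hat{\bf x}_3\times\nabla\psi$, where $\psi$ is a combination of $w^{-3/2}$ and $re^{\pm i\phi}w^{-3/2}$. These functions satisfy
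\begin{equation}
-\frac1r\,\partial_r(r\ell_\phi\partial_r\psi)
-\frac{\ell_r}{r^2}\,\partial_\phi^2\psi=\frac12\sqrt{-\nabla^2}\,\psi ,
\end{equation}
both sides being $(2-r^2)/2w^{5/2}$ in the first case and $3re^{\pm i\phi}/2w^{5/2}$ in the second. This identity says that $\langle{\bf J}',\Lambda{\bf J}_0\rangle=e^{i\theta}\langle{\bf J}',{\bf A}_{J_0}\rangle$ for all ${\bf J}'$ in the film. Perfect screening means $\langle{\bf J}',{\bf A}_{J_0}+{\bf A}_d\rangle=0$. Hence \eq{weak} is solved by ${\bf J}=t^*{\bf J}_0$, which is the extremal current (\ref{sheets}) for $\beta=0$.

The method also covers conductors that surround the atom, provided only that they lie outside a ball of radius $z$ centered on it. Let ${\bf J}_0$ now be the sheet current $-3\,{\bf m}\times\hat{\bf n}/4\pi z^3$ on that sphere, with $\hat{\bf n}$ the outward normal. It has ${\bf A}_{J_0}=-{\bf A}_d$ outside the ball. Put $U=\langle{\bf J},{\bf A}_{J_0}\rangle$ and $W=\langle{\bf J},{\bf A}_J\rangle$. Then $U=W+K$ and $|U|^2\le DW$, with $D=\langle{\bf J}_0,{\bf A}_{J_0}\rangle=|{\bf m}|^2/2\pi z^3$. Equation (\ref{lens}) gives
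\begin{equation}
\Gamma\le\frac{\mu_0}{\hbar}(\nth+1)\,\frac{|{\bf m}|^2}{2\pi z^3}\,\tan\frac\theta2 .
\end{equation}
On the sphere ${\bf A}_{J_0}=z{\bf J}_0/3$, so a uniform shell with $\ell=z/3$ carries the current $t^*{\bf J}_0$ and attains this value.

Some remarks on the scope of these results are in order. Equation (\ref{main}) is exact within magnetoquasistatic linear response and does not rely on the two-fluid model. A nonlocal substrate enters through its $r_s(Q)$, for instance that of Ref.~\cite{mallubhotla}. In that case $\theta$ must bound the loss angle at all wave vectors, and we have proved attainment only if $|\arg\kappa|\le\theta/2$. Vortices and residual losses are covered as long as their response is linear and obeys \eq{sector}, but they can make $\theta$ much larger than the value used in Table \ref{tab}. The maximum is taken at fixed loss angle with $|\Lambda|$ of the pattern left free, so a particular material or layout may stay well below it. Noise from magnetic moments and technical noise are not included, and neither are electrical resonances. The proof of the inequality needs only $\theta<\pi$, however. Lumped capacitors with a small loss tangent $\eta$ can thus be admitted by taking $\theta\approx\pi-\eta$, and the factor $\tan(\theta/2)\approx2/\eta$ then limits the Purcell enhancement.

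In conclusion, we have found the maximal spin-flip rate of an atom over all conducting patterns of given height and loss angle, together with structures that realize it. The thick-slab law is the flat limit of this maximum. Patterning can shorten the lifetime by a factor of up to $z/6\lambda_L$, and a superconducting ground plane at depth $h$ limits that factor to $1+h/2\lambda_L$. A lifetime can therefore be guaranteed from the material data and two distances before the chip is laid out.

\end{document}
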